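\documentclass[twocolumn,amsmath,amssymb,floatfix]{revtex4-2}
\usepackage{amsthm,braket}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newcommand{\F}{\mathcal{F}}
\newcommand{\gt}{g^{(2)}(0)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\per}{per}

\begin{document}

\title{Optimal-fidelity generation of multi-photon GHZ states from imperfect single photons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Greenberger-Horne-Zeilinger (GHZ) states post-selected from single photons are degraded by partial distinguishability and multi-photon emission. The standard $n$-photon generator has first-order infidelity $n\epsilon/2+(n^2/2-n/4)\gt$, where $\epsilon$ is the distinguishability error per photon and transmission is low. In this work, we show theoretically that the smallest value allowed by linear optics with $n$ photons is $\epsilon+(3n/4)\gt$, and we give a circuit that attains it for every even $n\ge4$. We compute its fidelity exactly for arbitrary mixed photons and prove that the distinguishability error is $\epsilon+O(\epsilon^2)$ uniformly in $n$. With the indistinguishability of the on-chip experiment of Pont \textit{et al.}, this error leaves a fidelity above $94.3\,\%$ at every even size, while no $n$-photon circuit exceeds $95.6\,\%$. The standard generator gives $91.4\,\%$ for four photons and $84.3\,\%$ for eight. Finally, we determine how many additional photons are needed to go beyond this limit, and give an optimal eight-photon circuit that halves the distinguishability error of the best four-photon generator.
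\end{abstract}

\maketitle

Photonic GHZ states are a resource for tests of non-locality~\cite{baccari}, secret sharing~\cite{hillery} and quantum computing. A simple way to prepare them is to send $n$ single photons through a linear-optical circuit and keep the events with one photon in each of $n$ dual-rail qubits. Pont \textit{et al.}~\cite{pont} did this on a glass chip with four photons from a quantum dot. They measured a fidelity of $(86.0\pm0.4)\,\%$ and identified partial distinguishability as the main limitation. Their circuit belongs to a family~\cite{sagi,bergamasco} that we call the \emph{standard ring}, in which each photon is split between two neighbouring qubits. A single distinguishable photon fully dephases its output, so the error grows with $n$.

Other generators are based on multiport interference~\cite{lim,bastin,hossein,kumar,bhatti23,bhatti25}. Very recently, Hauser \textit{et al.}~\cite{hauser} reached a four-photon fidelity of $0.947\pm0.009$ with a quantum dot and the four-port scheme of Lim and Beige~\cite{lim}. This raises two questions: how much can be gained by changing the circuit alone, and must the error grow with the number of qubits?

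An alternative is to improve the photons first. Photon distillation~\cite{sparrow,marshall,somhorst,saied,somhorst26} consumes $d$ photons to produce one whose error is $d$ times smaller. Holding the error of a standard ring fixed in this way takes of order $n^2$ photons. Marshall~\cite{marshall} suggested building the same mechanism into state generation. Distillation effects have since been studied in fusion gates~\cite{hoven}, and Bartolucci \textit{et al.}~\cite{bartolucci} have analysed and bounded the first-order error responses of heralded generators.

In this work, we determine the optimal fidelity of post-selected GHZ generation to leading order in the source errors. We introduce a family of circuits in which the photons purify one another as they become entangled, and we calculate its fidelity exactly. We then prove matching limits for all linear-optical circuits. The four-photon member of the family is the Lim-Beige scheme, which is thereby shown to be optimal. The larger members remove the growth of the distinguishability error without using any extra photon. Finally, we find the optimal number of extra photons needed to lower the error further. All results are analytical.

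\section{Results}

\subsection{Path-encoded block-ring generator}

We target the state
\begin{equation}
\ket{G}=\frac{\ket{0}^{\otimes n}+\ket{1}^{\otimes n}}{\sqrt2},
\end{equation}
which for $n=4$ differs from that of Ref.~\cite{pont} by a relabelling of rails. The fidelity $\F$ refers to the path qubits after post-selection, with all other degrees of freedom traced out.

Each photon has an internal (for instance spectral) state $\rho$ with eigenvalues $\lambda_0\ge\lambda_1\ge\dots$, where $\lambda_0=1-\epsilon$ and $\epsilon<1/2$. We write
\begin{equation}
r=\frac{\epsilon}{1-\epsilon},\quad p_\ell=\tr\rho^\ell,\quad h_\ell=\tr(\Pi_\ell\,\rho^{\otimes\ell}),
\end{equation}
where $\Pi_\ell$ projects on the symmetric subspace. Thus $h_\ell$ is the complete homogeneous symmetric polynomial of the eigenvalues, and $M=p_2$ is the Hong-Ou-Mandel (HOM) indistinguishability.

Formulas involving only $\rho$ assume $\gt=0$. When multi-photon emission is included, in the low-transmission limit (see Methods), a circuit that produces $\ket G$ from ideal photons has
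\begin{equation}\label{eq:ab}
1-\F=\alpha\,\epsilon+\beta\,\gt+\text{higher orders}.
\end{equation}
The standard ring succeeds with probability $2^{1-n}$. It has $\F=(1+p_n)/2$, $\alpha=n/2$ and $\beta=n^2/2-n/4$ (Supplementary~\ref{s:multi}).

The \emph{block ring} is defined for $n=Bm$ with $m\ge2$. The photons are divided into $B$ blocks of $m$, and the qubits into $B$ groups of $m$, both labelled cyclically.
\begin{enumerate}
\item Block $i$ enters an $m$-port Fourier interferometer, of which two outputs are kept. Photon $k=0,\dots,m-1$ reaches output $a_i$ with amplitude $1/\sqrt m$ and output $b_i$ with amplitude $\omega^k/\sqrt m$, where $\omega=e^{2\pi\mathrm{i}/m}$.
\item Output $a_i$ is split evenly over the $\ket0$ rails of group $i$, and $b_i$ over the $\ket1$ rails of group $i+1$.
\item A phase shifter on one $\ket1$ rail cancels the sign $(-1)^{B(m-1)}$, and events with one photon per qubit are kept.
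\end{enumerate}
Ideal photons confined to $a_i$ and $b_i$ form a NOON state, as shown by Pryde and White~\cite{pryde}. A coincidence then requires all blocks to make the same choice of output, which gives $\ket G$.

The protection comes from bunching. A block containing one distinguishable photon is $m$ times less likely to bunch into a given output. It can instead spread over both outputs, but for $B\ge2$ the other blocks then prevent a coincidence.

\begin{theorem}\label{t:exact}
For any $\rho$, the block ring has fidelity and success probability
\begin{align}
\F&=\frac{h_m^B+h_m(\rho^B)}{2h_m^B+\sum_{t=1}^{m-1}w_t^B},\label{eq:F}\\
P&=\Big(\frac{m!}{m^m}\Big)^{2B}\Big(2h_m^B+\sum_{t=1}^{m-1}w_t^B\Big).\label{eq:P}
\end{align}
Here $h_m(\rho^B)$ is $h_m$ evaluated on the numbers $\lambda_\nu^B$, and for $1\le t\le m/2$
\begin{align}
w_t&=w_{m-t}=\sum_{j=1}^t c_{jt}\,(h_{m-j}h_j-h_{m-j+1}h_{j-1}),\nonumber\\
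c_{jt}&=\frac{m\,(t-1)!\,(m-t-1)!}{(j-1)!\,(m-j)!}.\label{eq:w}
\end{align}
For $B\ge2$, one has $\alpha=B/2$ and $\beta=3n/4$.
\end{theorem}

The proof is in Supplementary~\ref{s:exact} and~\ref{s:multi}. Two cases are of particular interest.

The \emph{pair ring} ($m=2$, $n\ge4$) adds one layer of $n/2$ directional couplers to the standard ring. It keeps the ideal success probability $2^{1-n}$, halves $\alpha$, and lowers $\beta$ from quadratic to linear in $n$.

The \emph{two-block generator} ($B=2$) has $\alpha=1$ at every even size. For $n=4$ the two cases coincide, and are equivalent to the scheme of Ref.~\cite{lim} up to local bit flips and phases.

\subsection{Limits on linear-optical generators}

We now consider any linear-optical generator that uses $N\ge n$ photons. It may contain photon counters and feed-forward, and its success probability may be arbitrarily small (see Methods). Part (b) below uses the orthogonal-bad-bit (OBB) model~\cite{sparrow}, also adopted in Ref.~\cite{pont}, in which a photon outside the dominant mode is orthogonal to all other photons.

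\begin{theorem}\label{t:limit}
Let $n\ge3$.

(a) For $N=n$ and any $\rho$, every generator obeys
\begin{equation}\label{eq:limit}
\F\le\frac{h_n}{2h_n-p_n}\le\frac1{1+\epsilon}.
\end{equation}

(b) For any $N$, in the OBB model, every generator obeys
\begin{equation}\label{eq:limitN}
1-\F\ge\frac{nr}{N+2nr}.
\end{equation}

(c) Every passive circuit that produces $\ket G$ from $N=n$ ideal photons has $\alpha\ge1$ and $\beta\ge3n/4$.
\end{theorem}

Parts (a) and (b) hold to all orders in $\epsilon$, even for circuits that do not give $\ket G$ at $\epsilon=0$. They rest on two facts (Supplementary~\ref{s:limit}). A distinguishable photon that reaches a qubit leaves a product state across some cut, whose fidelity is at most $1/2$. Moreover, the amplitudes of these events add up to the ideal amplitude, so they cannot all be small. The suppression factor $1/N$ is the one familiar from purification by symmetrization~\cite{barenco} and from photon distillation~\cite{somhorst,saied}. Part (c) is proved in Supplementary~\ref{s:multi}.

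\subsection{Optimal fidelity}

The two-block generator meets both bounds of Theorem~\ref{t:limit}(c). A first-order expansion alone would only be informative for $n\epsilon\ll1$, but the remainder can be bounded independently of $n$ (Supplementary~\ref{s:uniform}). This gives our main result.

\begin{theorem}\label{t:main}
Let $n\ge4$ be even. The two-block generator minimizes $\alpha$ and $\beta$ simultaneously among $n$-photon circuits, with
\begin{equation}
\alpha=1,\qquad\beta=\frac{3n}{4}.
\end{equation}
For $\gt=0$ and any $\rho$, its fidelity $\F$ and the supremum $\F_{\rm opt}$ over all $n$-photon generators satisfy
\begin{equation}\label{eq:main}
\frac{\epsilon}{1+\epsilon}\le1-\F_{\rm opt}\le1-\F\le r+\frac{3r^2}{(1-r)^4}.
\end{equation}
\end{theorem}

Both ends of Eq.~\eqref{eq:main} equal $\epsilon+O(\epsilon^2)$ and do not depend on $n$. The distinguishability error of the whole GHZ state is therefore that of a single photon.

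The four overlaps measured in Ref.~\cite{pont} have geometric mean $M=0.910$, which corresponds to $\epsilon=0.046$ in the OBB model. Equation~\eqref{eq:main} then gives $\F>0.943$ for every even $n\ge4$, while the first bound in Eq.~\eqref{eq:limit} is below $0.956$. Exact values are listed in Tab.~\ref{tab}. Including the measured $\gt=0.005$, the first-order infidelity for four photons is $2\epsilon+7\gt=0.127$ for the standard ring, close to the observed $0.14$. The optimum is $\epsilon+3\gt=0.061$.

\begin{table}[b]
\begin{ruledtabular}
\begin{tabular}{lccc}
 & $n=4$ & $n=6$ & $n=8$\\
\hline
\multicolumn{4}{l}{\textit{Fidelity}}\\
Standard ring & 0.914 & 0.877 & 0.843\\
Pair ring & 0.950 & 0.932 & 0.912\\
Two blocks & 0.950 & 0.949 & 0.950\\
Limit, Eq.~\eqref{eq:limit} & 0.955 & 0.955 & 0.955\\
\hline
\multicolumn{4}{l}{\textit{Success probability with ideal photons}}\\
Standard or pair ring & $1/8$ & $1/32$ & $1/128$\\
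Two blocks & $1/8$ & $4.9\times10^{-3}$ & $1.5\times10^{-4}$\\
\end{tabular}
\end{ruledtabular}
\caption{Values of the closed formulas in the OBB model, for $\epsilon=0.046$ and $\gt=0$.}
\label{tab}
\end{table}

For odd $n$, one can prepare $n+1$ qubits, measure one in the $\sigma_x$ basis and correct the sign. This cannot lower the fidelity, so the upper bound in Eq.~\eqref{eq:main} holds at the cost of one more photon. Without that photon one can take $B=1$, a variant of the symmetric scheme of Refs.~\cite{bastin,hossein,bhatti23}. Equation~\eqref{eq:F} then gives
\begin{equation}\label{eq:odd}
\alpha=\frac{n}{2(n-1)}\sum_{u=0}^{n-2}\binom{n-2}{u}^{-1}=1+O(1/n),
\end{equation}
which is asymptotically optimal.

\subsection{Beyond the $n$-photon limit}

By Theorem~\ref{t:limit}, a further reduction of the leading error requires more photons. Their optimal number follows by feeding the two-block generator with distilled photons (Supplementary~\ref{s:extra}).

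\begin{theorem}\label{t:cost}
Let $n\ge4$ be even. In the OBB model at fixed $\epsilon$, the smallest number of photons with which a linear-optical generator reaches infidelity $\delta$ is
\begin{equation}
N_{\min}=\frac{nr}{\delta}+O(n)\qquad(\delta\to0),
\end{equation}
where the implied constant is independent of $n$ and $\delta$.
\end{theorem}

For small $\epsilon$, distillation followed by a standard ring takes about $n^2\epsilon/(2\delta)$ photons. The optimal cost is smaller by a factor $n/2$.

For four qubits there is a compact circuit with $N=8$. Each of two blocks of four photons enters a four-port Fourier interferometer, and one photon is detected in each of the outputs $1$ and $3$. Outputs $0$ and $2$ play the roles of $a_i$ and $b_i$ in the pair ring. This circuit needs no feed-forward and has
\begin{equation}\label{eq:eight}
1-\F=\frac\epsilon2+O(\epsilon^2),\qquad P=\frac1{128}+O(\epsilon).
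\end{equation}
The error is half that of the scheme used in Ref.~\cite{hauser} and a quarter of that of Ref.~\cite{pont}. By Eq.~\eqref{eq:limitN}, the coefficient $1/2$ is optimal for eight photons.

\subsection{Bell violation and quantum secret sharing}

Every stabilizer of $\ket G$ has expectation value at least $2\F-1$. This bounds the performance in both protocols demonstrated in Ref.~\cite{pont}. We take $\epsilon=0.046$ in the OBB model, with no other imperfection.

With its optimal settings, the Bell expression of Ref.~\cite{baccari} is
\begin{equation}
\mathcal I=\sqrt2\Big[(n-1)\langle\sigma_x^{\otimes n}\rangle+\sum_{j=2}^n\langle\sigma_z^{(1)}\sigma_z^{(j)}\rangle\Big],
\end{equation}
and its classical bound is $2(n-1)$. The two-block generator exceeds this bound by a factor of at least $\sqrt2(2\F-1)>1.25$ for every even $n\ge4$. For the standard ring the factor is $(1+p_n)/\sqrt2$, which falls below one at $n=19$.

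In the secret sharing protocol of Ref.~\cite{hillery}, each sifted bit tests a stabilizer made of $\sigma_x$ and $\sigma_y$ operators. The qubit error rate of the two-block generator is thus at most $1-\F<5.7\,\%$. That of the standard ring is $(1-p_n)/2$, which exceeds the $11\,\%$ criterion of Ref.~\cite{pont} from $n=6$ onwards.

\section{Discussion}

We have shown that the growth of the distinguishability error with the size of a post-selected GHZ state can be removed by circuit design. For even $n$, one circuit is optimal against both dominant errors of quantum-dot sources. The multi-photon error still grows linearly with $n$, and Theorem~\ref{t:limit}(c) shows that this is unavoidable with $n$ photons. For four photons, the scheme realized in Ref.~\cite{hauser} already has the optimal first-order errors, so progress there must come from better photons or more of them.

These are theoretical results for identical, independent sources and ideal circuits, and we claim no measured fidelity. The pair ring improves the fidelity at unchanged ideal success probability. The two-block generator succeeds with probability of about $2\pi^2n^2e^{-2n}$ for large $n$, which is below $2^{1-n}$ and will limit its practical size. Intermediate block sizes interpolate between the two. The best success probability at a given fidelity remains open, as do the optimal $\epsilon^2$ term and the exact optimum for odd $n$.

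\section*{Methods}

\subsection*{Generators}

A generator receives $N$ independent photons in distinct waveguides. It applies linear optics and photon counting, both insensitive to the internal state, and later elements may depend on earlier counts. Loss is described by counters that are not read. A run is kept if the counts are accepted and each of the $n$ qubits holds exactly one photon. Spectral filtering is regarded as part of the source, since it changes $\rho$.

Theorem~\ref{t:limit}(a,b) also applies to heralded generators, because discarding events outside the dual-rail subspace can only raise their fidelity.

\subsection*{Single-photon source}

In the OBB model, each photon is in a common mode with probability $1-\epsilon$ and in a private orthogonal mode otherwise. This is the limit of a state $\rho$ whose weight $\epsilon$ is spread evenly over infinitely many modes. Then $p_\ell=(1-\epsilon)^\ell$ for $\ell\ge2$, and
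\begin{equation}
h_\ell=(1-\epsilon)^\ell\sum_{s=0}^{\ell}\frac{r^s}{s!}.
\end{equation}

Multi-photon emission is modelled as in Ref.~\cite{pont}. With probability $\gt/2$, to first order, a source emits one additional photon that is orthogonal to all others. Each photon is transmitted with probability $\eta$. The coefficient $\beta$ is defined in the limit $\eta\to0$, the relevant regime for that experiment, where $\eta=0.039$.

\clearpage
\onecolumngrid
\begin{center}\textbf{\large Supplementary Information}\end{center}
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S-\Roman{section}}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Fidelity of the block ring}\label{s:exact}

\subsection{Reduction to one block}

Let $\gamma=m!/m^m$. Define $w_t$ so that $\gamma w_t$ is the probability that a block sends $t$ photons to $b_i$ and $m-t$ to $a_i$.

A coincidence requires all photons to use these outputs. If block $i$ sends $t_i$ photons to $b_i$, group $i$ receives $m-t_i+t_{i-1}$ photons, so all the $t_i$ must be equal. The other inputs of the final splitters are empty. Each photon therefore picks a qubit of its group uniformly and independently, and a group is filled with probability $\gamma$. Hence
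\begin{equation}
P=\gamma^{2B}\sum_{t=0}^m w_t^B .
\end{equation}

Only $t=0$ gives $\ket0^{\otimes n}$ and only $t=m$ gives $\ket1^{\otimes n}$. For $t=0$, each of the $m!$ assignments of block $i$ to group $i$ has amplitude $m^{-m}$, so the internal states are transferred by the operator $\gamma\Pi_m$. For $t=m$, the same operator transfers them to group $i+1$, with a sign $\prod_k\omega^k=(-1)^{m-1}$ that the phase shifter compensates.

Put $\varsigma=\Pi_m\rho^{\otimes m}\Pi_m$. The two populations equal $\gamma^{2B}(\tr\varsigma)^B=\gamma^{2B}h_m^B$, so $w_0=w_m=h_m$. The two branches differ by a cyclic shift of the $B$ blocks, so their coherence is $\gamma^{2B}\tr\varsigma^B=\gamma^{2B}h_m(\rho^B)$. This proves Eqs.~\eqref{eq:F} and~\eqref{eq:P}.

\subsection{Photon statistics of one block}

We now derive Eq.~\eqref{eq:w}. Give weight $1$ to a photon in $a_i$, weight $y$ to a photon in $b_i$, and weight $0$ to any other. On the input modes, this is the matrix $H_{kl}=(1+y\omega^{k-l})/m$. The standard expression for partially distinguishable photons~\cite{shch} gives
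\begin{equation}
\gamma\sum_t w_ty^t=\sum_{\pi\in S_m}\Big(\prod_{\text{cycles }C\text{ of }\pi}p_{|C|}\Big)\prod_kH_{k\pi(k)} .
\end{equation}
With $Z=\mathrm{diag}(z_0,\dots,z_{m-1})$, the right-hand side is the coefficient of $z_0\cdots z_{m-1}$ in
\begin{equation}
\exp\sum_{\ell\ge1}\frac{p_\ell}{\ell}\tr(ZH)^\ell=\prod_\nu\det(1-\lambda_\nu ZH)^{-1}.
\end{equation}
We denote by $L$ the operation of extracting this coefficient and dividing by $\gamma$.

The matrix $H$ has rank at most two. In the determinants, $ZH$ can thus be replaced by
\begin{equation}
K=\begin{pmatrix}X&yY_+\\Y_-&yX\end{pmatrix},\qquad X=\frac1m\sum_kz_k,\qquad Y_\pm=\frac1m\sum_k\omega^{\pm k}z_k .
\end{equation}
The Cauchy identity~\cite{macdonald} states that $\prod_\nu\det(1-\lambda_\nu K)^{-1}=\sum_\mu s_\mu(\rho)s_\mu(K)$, where $s_\mu$ is the Schur polynomial of the eigenvalues. Only partitions $\mu=(m-j,j)$ with $0\le j\le m/2$ contribute to $L$. For these,
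\begin{align}
s_j:=s_{(m-j,j)}(\rho)&=h_{m-j}h_j-h_{m-j+1}h_{j-1}\qquad(h_{-1}=0),\\
s_{(m-j,j)}(K)&=\sum_{0\le i\le m/2-j}(-1)^i\binom{m-2j-i}{i}(\det K)^{j+i}(\tr K)^{m-2j-2i}.\label{eq:sK}
\end{align}

To evaluate $L$, let $\mu_\pm$ be the roots of $\mu^2-\mu+uv=0$. For any $\zeta\neq0$ we have $1+u\zeta+v/\zeta=\mu_+(1+u\zeta/\mu_+)(1+v/(\zeta\mu_+))$. Multiplying over the $m$th roots of unity gives
\begin{equation}
\prod_k(1+u\omega^k+v\omega^{-k})=\mu_+^m+\mu_-^m-(-u)^m-(-v)^m .
\end{equation}
By Waring's formula for $\mu_+^m+\mu_-^m$, the coefficient of $(uv)^i$ is $(-1)^i\frac m{m-i}\binom{m-i}i$. Therefore
\begin{equation}
L\big[X^{m-2i}(Y_+Y_-)^i\big]=\frac{(m-2i)!\,i!^2}{m!}(-1)^i\frac m{m-i}\binom{m-i}i=(-1)^i\,m\int_0^1x^i(1-x)^{m-1-i}dx .
\end{equation}
Since $\tr K=(1+y)X$ and $\det K=y(X^2-Y_+Y_-)$, the binomial theorem yields
\begin{equation}\label{eq:L}
L\big[(\det K)^k(\tr K)^{m-2k}\big]=y^k(1+y)^{m-2k}\,m\int_0^1(1-x)^{m-1-k}dx=\frac m{m-k}\,y^k(1+y)^{m-2k}.
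\end{equation}
In each of these polynomials, $y^t$ and $y^{m-t}$ have the same coefficient. Hence $w_t=w_{m-t}$.

Fix $1\le t\le m/2$. Terms with $j>t$ do not contain $y^t$. For $0\le j\le t$, put $q=t-j$. By Eqs.~\eqref{eq:sK} and~\eqref{eq:L}, the coefficient of $s_j$ in $w_t$ is
\begin{equation}
c_{jt}=m\sum_{i=0}^q\frac{(-1)^i\,f(i)}{i!\,(q-i)!\,(m-j-i)},\qquad f(x)=\prod_{l=0}^{q-1}(m-2j-x-l).
\end{equation}
Because $f$ has degree $q$, Lagrange interpolation at $0,\dots,q$ gives
\begin{equation}
\sum_{i=0}^q\frac{(-1)^if(i)}{i!\,(q-i)!\,(z-i)}=\frac{(-1)^qf(z)}{z(z-1)\cdots(z-q)} .
\end{equation}
At $z=m-j$, the denominator is $(m-j)!/(m-t-1)!$. The numerator is $j(j+1)\cdots(t-1)$, which vanishes for $j=0$ and equals $(t-1)!/(j-1)!$ otherwise. This proves Eq.~\eqref{eq:w}. As a check, $m=2$ gives $\gamma w_1=(1-M)/2$, the HOM coincidence probability.

\subsection{First order in $\epsilon$}

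We have $h_m=\lambda_0^m[1+\epsilon+O(\epsilon^2)]$, $s_1=\epsilon+O(\epsilon^2)$, and $s_j=O(\epsilon^2)$ for $j\ge2$ [see Eq.~\eqref{eq:sj}]. For $B\ge2$, it follows that $w_t^B=O(\epsilon^2)$ for $0<t<m$, while $h_m(\rho^B)=\lambda_0^{mB}[1+O(\epsilon^2)]$. Equation~\eqref{eq:F} then gives $\alpha=B/2$.

For $B=1$ it gives $\alpha=\frac12\sum_{t=1}^{m-1}c_{1t}$, where $c_{1t}=\frac m{m-1}\binom{m-2}{t-1}^{-1}$. This is Eq.~\eqref{eq:odd}.

\section{Limits set by distinguishability}\label{s:limit}

We prove Theorem~\ref{t:limit}(a,b). Fix the outcomes of all counters, including the unread ones. Feed-forward then reduces to a fixed linear circuit. The overall fidelity is a weighted average over such records, so it suffices to treat one of them.

Introduce $N$ \emph{slots}, one for each qubit ($j\le n$) and one for each counted photon ($j>n$). Let $u_{jk}$ be the amplitude for photon $k$ to reach slot $j$. It is a vector in $\mathbb C^2$ for $j\le n$ and a scalar otherwise. For pure internal states $\phi_k$, the output is, up to a factor that depends only on the record,
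\begin{equation}\label{eq:out}
\sum_{\pi\in S_N}v_\pi\otimes\bigotimes_j\phi_{\pi(j)},\qquad v_\pi=\bigotimes_ju_{j\pi(j)} .
\end{equation}

In both cases below, the qubit state is a mixture of two classes of vectors. Those of the second class are products across some cut of the qubits, and so obey $|\braket{G|v}|^2\le\|v\|^2/2$. Let $A$ and $A'$ be the weighted sums of $|\braket{G|v}|^2$ over the first and second class. The trace of the state is at least $A+2A'$. Consequently,
\begin{equation}\label{eq:key}
A'\ge\kappa A\quad\Longrightarrow\quad\F\le\frac{1+\kappa}{1+2\kappa}.
\end{equation}

\subsection{No additional photons}

Let $N=n$ and expand each $\rho$ in its eigenbasis. An input labelling $f$ assigns an eigenvector to each photon, and has probability $\lambda^f=\prod_k\lambda_{f(k)}$. For an output labelling $f'$, put $v_{f,f'}=\sum_{\pi:\,f\circ\pi=f'}v_\pi$. By Eq.~\eqref{eq:out}, the qubit state is $\sum_{f,f'}\lambda^f\,v_{f,f'}v_{f,f'}^\dagger$.

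The first class consists of the constant labellings. Each gives the ideal output $\psi=\sum_\pi v_\pi$, so $A=p_n|\braket{G|\psi}|^2$. If $f'$ is not constant, the sum defining $v_{f,f'}$ factorizes over the sets of qubits with equal labels. The vector thus belongs to the second class.

For fixed $f'$, the labelling $f$ ranges over the $R(f')$ distinct rearrangements of $f'$. All have the same probability, and $\sum_fv_{f,f'}=\psi$. The Cauchy-Schwarz inequality gives
\begin{equation}
A'\ge|\braket{G|\psi}|^2\sum_{f'\text{ not constant}}\frac{\lambda^{f'}}{R(f')}=(h_n-p_n)\,|\braket{G|\psi}|^2 .
\end{equation}
Equation~\eqref{eq:key} with $\kappa=h_n/p_n-1$ is the first bound in Eq.~\eqref{eq:limit}. For $n\ge3$,
\begin{equation}
h_n\ge p_n+\sum_{\nu\ne\nu'}\lambda_\nu^{n-1}\lambda_{\nu'}=p_{n-1}\ge\frac{p_n}{1-\epsilon},
\end{equation}
which gives the second.

\subsection{Any number of photons}

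In the OBB model, call a photon \emph{bad} if it is in its private mode. Let $\tau$ be an injective map from a set of slots to the photons, specifying which slots hold which bad photons. Put $v_\tau=\sum_{\pi\text{ extends }\tau}v_\pi$. The qubit state is proportional to $\sum_\tau r^{|\tau|}v_\tau v_\tau^\dagger$, where $|\tau|$ is the number of bad photons.

The first class consists of the maps $\tau$ whose domain contains no qubit. For any other map, some qubit $j$ factors out in the state $u_{j\tau(j)}$, so the vector belongs to the second class.

Take $\tau$ in the first class and a qubit $j$. Sorting the permutations by the photon that fills slot $j$ gives $v_\tau=\sum_kv_{\tau\cup(j\mapsto k)}$, a sum of at most $N$ terms. Hence
\begin{equation}
\sum_k|\braket{G|v_{\tau\cup(j\mapsto k)}}|^2\ge\frac1N|\braket{G|v_\tau}|^2 .
\end{equation}
The extended maps are distinct for distinct triples $(\tau,j,k)$, and each carries one more factor $r$. Summing over $\tau$ and $j$ gives $A'\ge(nr/N)A$. Equation~\eqref{eq:key} then yields Eq.~\eqref{eq:limitN}.

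\section{Size-independent error bound}\label{s:uniform}

We prove the last inequality in Eq.~\eqref{eq:main}. The rest of Theorem~\ref{t:main} follows from Theorems~\ref{t:exact} and~\ref{t:limit}. For $B=2$, Eq.~\eqref{eq:F} gives
\begin{equation}\label{eq:CW}
1-\F=\frac{1-C+W}{2+W}\le\frac{1-C+W}2,\qquad C=\frac{h_m(\rho^2)}{h_m^2},\qquad W=\sum_{t=1}^{m-1}\frac{w_t^2}{h_m^2}.
\end{equation}
Let $h'_\ell$ be the complete homogeneous polynomial of the eigenvalues other than $\lambda_0$, so that $h'_\ell\le\epsilon^\ell$. Then $h_m=\sum_{\ell=0}^m\lambda_0^{m-\ell}h'_\ell\le\lambda_0^m/(1-r)$. Since $h_m(\rho^2)\ge\lambda_0^{2m}$, we obtain $C\ge(1-r)^2\ge1-2r$.

The polynomial $s_j$ is a sum over semistandard tableaux of shape $(m-j,j)$~\cite{macdonald}. The second row of such a tableau cannot contain the smallest label, $0$. Dropping the other column constraints, and using $\lambda_0^jh_{m-j}\le h_m$, gives
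\begin{equation}\label{eq:sj}
0\le s_j\le h_{m-j}h'_j\le r^jh_m .
\end{equation}

The expression for $c_{jt}$ is symmetric under $t\to m-t$. Let $\|c_j\|^2=\sum_{t=j}^{m-j}c_{jt}^2$. We claim that $\|c_j\|^2\le6j^2$.

For $j=1$, the sum equals $4$ when $m=2$ and $9/2$ when $m=3$. For $m\ge4$ it is at most $\frac{16}9\big[2+\frac{m-3}{(m-2)^2}\big]\le4$.

For $j\ge2$, we have $c_{jj}=m/(m-j)\le2$. Also $c_{j,t+1}/c_{jt}=t/(m-t-1)\le t/(t+1)$ whenever $t+1\le m/2$. Thus $c_{jt}\le2j/t$ for $j\le t\le m/2$, and
\begin{equation}
\|c_j\|^2\le8j^2\sum_{t\ge j}\frac1{t^2}\le8(j+1)\le6j^2 .
\end{equation}

By Eq.~\eqref{eq:sj} and the triangle inequality, $\sqrt W\le\sum_jr^j\|c_j\|\le\sqrt6\,r/(1-r)^2$. Inserting the bounds on $C$ and $W$ in Eq.~\eqref{eq:CW} completes the proof.

\section{Multi-photon emission}\label{s:multi}

\subsection{Lower bound}

Consider a passive circuit with $N=n$ whose ideal output is $\psi=c\ket G$, with $c\ne0$. The bound $\alpha\ge1$ follows from Eq.~\eqref{eq:limit}.

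Let $\psi_{jk}$ be the ideal output on the qubits other than $j$ when photon $k$ is absent. For every $j$,
\begin{equation}\label{eq:laplace}
\psi=\sum_ku_{jk}\otimes\psi_{jk}.
\end{equation}
At leading order in $\eta$, exactly $n$ photons survive, and each set of $n$ emitted photons has the same weight $\eta^n$. To first order in $\gt$, the only erroneous events are those in which photon $k$ is lost and an additional photon from source $l$ fills qubit $j$. They give the vectors $u_{jl}\otimes\psi_{jk}$, which add incoherently. Therefore
\begin{equation}
\beta=\frac1{2|c|^2}\sum_jD_j,\qquad D_j=\sum_{k,l}\Big(\|u_{jl}\|^2\|\psi_{jk}\|^2-|\braket{G|u_{jl}\otimes\psi_{jk}}|^2\Big).
\end{equation}

Fix $j$. Let $U$ be the $2\times n$ matrix with columns $u_{jk}$. Let $V$ be the $2\times n$ matrix whose $k$th column contains the complex conjugates of $\braket{0\dots0|\psi_{jk}}$ and $\braket{1\dots1|\psi_{jk}}$. With $S=UU^\dagger$ and $T=VV^\dagger$,
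\begin{equation}\label{eq:D}
D_j=\tr S\sum_k\|\psi_{jk}\|^2-\tfrac12\tr(ST)\ \ge\ \tr\big[(\tr S-\tfrac12S)\,T\big].
\end{equation}
Equation~\eqref{eq:laplace} implies that $UV^\dagger$ is $c/\sqrt2$ times the identity, so $S$ is invertible. Since $U^\dagger S^{-1}U$ is a projector,
\begin{equation}
T\ge VU^\dagger S^{-1}UV^\dagger=\tfrac12|c|^2S^{-1}.
\end{equation}
The matrix $\tr S-\frac12S$ is positive, and $\tr S\,\tr S^{-1}\ge4$. It follows that
\begin{equation}
D_j\ge\tfrac12|c|^2\,(\tr S\,\tr S^{-1}-1)\ge\tfrac32|c|^2 .
\end{equation}
This gives $\beta\ge3n/4$ and proves Theorem~\ref{t:limit}(c).

\subsection{Block ring}

Let $B\ge2$. Here $|c|^2=2\gamma^{2B}$, and $S$ is $1/m$ times the identity. Remove a photon $k$ from block $i$. Every other block still sends either $0$ or $m$ photons to a given group. The group containing qubit $j$ needs $m-1$ photons, so it must be group $i$ or group $i+1$.

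In the first case, group $i+1$ needs $m$ photons, and the incomplete block can send it none. Going round the ring, all blocks use their output $a$. In the second case, the same argument shows that all blocks use $b$. In both cases the amplitude has modulus $\gamma^{B-1}(m-1)!/m^{m-1}=\gamma^B$.

Thus $\psi_{jk}$ is proportional to $\ket{0\dots0}$ for $m$ values of $k$, is proportional to $\ket{1\dots1}$ for $m$ others, and vanishes otherwise. The matrix $T$ is $m\gamma^{2B}$ times the identity. Equation~\eqref{eq:D} gives $D_j=4\gamma^{2B}-\gamma^{2B}=\frac32|c|^2$, so $\beta=3n/4$. This completes the proof of Theorem~\ref{t:exact}.

\subsection{Standard ring}

Photon $k$ reaches rail $\ket0$ of qubit $k$ and rail $\ket1$ of qubit $k+1$, each with amplitude $1/\sqrt2$. Only two assignments give a coincidence, and they differ by an $n$-cycle. Hence $|c|^2=2^{1-n}$. The qubit state is supported on $\ket0^{\otimes n}$ and $\ket1^{\otimes n}$, with $\langle\sigma_x^{\otimes n}\rangle=p_n$. This gives $\F=(1+p_n)/2$ and $\alpha=n/2$.

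Removing qubit $j$ and photon $k$ cuts the ring into paths that admit a unique assignment. Every $\psi_{jk}$ is therefore a computational basis vector of squared norm $|c|^2$. It is proportional to $\ket{0\dots0}$ only for $k=j$, and to $\ket{1\dots1}$ only for $k=j-1$. As $S$ is half the identity, Eq.~\eqref{eq:D} gives $D_j=(n-\frac12)|c|^2$ and $\beta=n^2/2-n/4$.

\section{Additional photons}\label{s:extra}

\subsection{Optimal photon cost}

Equation~\eqref{eq:limitN} gives $N_{\min}\ge nr/\delta-2nr$.

For the converse we use distillation by bunching and subtraction~\cite{sparrow}. Send $d$ photons into a balanced $d$-port. Keep the events in which all leave through one chosen output and $d-1$ of them are then tapped off and detected. The internal state of the remaining photon is the one-particle marginal of $\Pi_d\rho^{\otimes d}\Pi_d/h_d$.

In the OBB model, the number $s\le d$ of bad photons in this state has probability proportional to $r^s/s!$. Its mean is at most $r$. The remaining photon therefore has error $\epsilon_d\le r/d$.

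Feed $n$ such photons into the two-block generator. By Eq.~\eqref{eq:main}, for $d>2r$,
\begin{equation}
1-\F\le r_d+\frac{3r_d^2}{(1-r_d)^4},\qquad r_d=\frac r{d-r}.
\end{equation}
The right-hand side is $r/d+O(r^2/d^2)$, independently of $n$. It is at most $\delta$ for some integer $d=r/\delta+O(1)$. Taking $N=nd$ proves Theorem~\ref{t:cost}.

\subsection{Eight-photon circuit}

The rows of the four-port interferometer are $\chi_s(k)=\mathrm{i}^{sk}/2$, with $s,k\in\{0,1,2,3\}$. Direct expansion gives
\begin{equation}
\per(\chi_0,\chi_0,\chi_1,\chi_3)=\frac2{16}\sum_{k\ne l}\mathrm{i}^{k-l}=-\frac12 .
\end{equation}
Multiplying column $k$ by $(-1)^k$ shows that $\per(\chi_2,\chi_2,\chi_1,\chi_3)$ has the same value. The shift $k\to k+1$ multiplies each term of $\per(\chi_0,\chi_2,\chi_1,\chi_3)$ by $-1$, so this permanent vanishes~\cite{tichy}.

An ideal heralded block therefore emits both remaining photons in $a_i$ or both in $b_i$. Splitting them over two rails multiplies the permanent by $1/2$. Each branch of the GHZ state has amplitude $(1/4)^2$, and $P=2/256=1/128$.

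To first order in $\epsilon$, at most one photon is distinguishable. The block that does not contain it is ideal, so a coincidence still requires both blocks to use $a$ or both to use $b$. The shift $k\to k+1$ leaves each term of the two non-zero permanents unchanged. The terms in which a given photon fills a given slot thus sum to a quarter of the permanent.

If the distinguishable photon reaches a heralding detector, both branches are multiplied by $1/4$ and the state remains $\ket G$. If it reaches one of the four qubits, only one branch is possible, with amplitude $1/64$. Half of its weight is orthogonal to $\ket G$. Summing over the eight photons and four qubits gives
\begin{equation}
\alpha=8\cdot4\cdot\frac12\cdot\frac{(1/64)^2}{1/128}=\frac12,
\end{equation}
which is Eq.~\eqref{eq:eight}.

\end{document}
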